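# On the stability of the reconstruction of Lipschitz cavities: the log-log rate is optimal in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the determination of an insulating cavity in a three-dimensional conductor from one boundary measurement. Smooth cavities are known to depend logarithmically on the data. We prove that this is false for uniformly Lipschitz cavities, whatever current is applied: the modulus of continuity is at best a negative power of an iterated logarithm. For star-shaped Lipschitz cavities with bounded total mean curvature we prove an upper bound of the same type, so that this is the true rate. In the same class, a semilinear model from cardiac electrophysiology is shown to have single-logarithmic stability.

## 1. Introduction

This paper concerns the accuracy with which a cavity $D$ in a body $\Omega\subset\mathbb R^3$ can be recovered from one measurement of a potential on $\partial\Omega$. We consider the conductivity problem

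$$
\Delta u=0\ \text{ in }\Omega\setminus D,\qquad \partial_\nu u=0\ \text{ on }\partial D,\qquad \partial_\nu u=g\ \text{ on }\partial\Omega,\qquad \int_{\partial\Omega}u=0, \tag{1.1}
$$

and the semilinear problem

$$
-\Delta u+u^3=f\ \text{ in }\Omega\setminus D,\qquad \partial_\nu u=0\ \text{ on }\partial D\cup\partial\Omega. \tag{1.2}
$$

The first is the basic model of electrical nondestructive testing. In the second, $u$ is a transmembrane potential and $D$ is a region of non-excitable cardiac tissue.

In the plane, Beretta, Cerutti and Pierotti [BCP] proved that one measurement for (1.2) determines a Lipschitz cavity. Beretta, Cerutti, Pierotti and Ratti [BCPR] then developed a phase-field reconstruction method in a class of uniformly Lipschitz cavities. Their convergence results carry no rate, and by analogy with (1.1) they expect a logarithmic dependence on the data.

For (1.1) with $C^{1,1}$ boundaries, a logarithmic estimate in every dimension is due to Alessandrini, Beretta, Rosset and Vessella [ABRV]. It rests on the boundary doubling inequality of Adolfsson and Escauriaza [AE]; see [CZZ] for recent planar results on this inequality. In the plane, logarithmic estimates also hold under assumptions of Lipschitz type [AR], [R]. The examples of [AR], and those obtained by Di Cristo and Rondi [DR] with the counting method of Mandache [Ma], show that a single logarithm cannot be improved. Iterated logarithms occur in this literature as upper bounds. We know of no earlier problem with an unknown boundary in which one has been shown to be necessary.

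We prove that, for Lipschitz cavities in three dimensions, the second logarithm is necessary. Let $\omega(\varepsilon)$ be the largest Hausdorff distance between two admissible cavities whose measurements differ by at most $\varepsilon$. In a fixed class of star-shaped, uniformly Lipschitz cavities, and for **every** nonzero current $g$ in (1.1),

$$
(\log|\log\varepsilon|)^{-\mu}\ \le\ \omega(\varepsilon)\ \le\ C(\log|\log\varepsilon|)^{-\mu'}. \tag{1.3}
$$

The lower bound passes to every larger class. Hence the theorem of [ABRV] does not extend to Lipschitz boundaries. For suitable currents it fails even when the Lipschitz constant is arbitrarily small. For (1.2) with $f\ge0$ we obtain instead $\omega(\varepsilon)\le C|\log\varepsilon|^{-\mu'}$ in the same class, so the cardiac model is exponentially more stable than its linear counterpart.

The lower bound is proved in two parts. First, we shape the cavity so that, in a ball of radius $m^{-C}$, the potential is exponentially close to a prescribed harmonic polynomial of degree about $m$. To do so we repeatedly open the boundary into a cone and flatten it again. By symmetry, the opening almost preserves the order of vanishing of the potential. By Weyl's law, the flattening can multiply that order by a fixed factor.

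Second, we choose a polynomial whose gradient drops by a factor $2^{-m}$ along the boundary. Where the current is weak, the boundary can be displaced by $m^{-9}$ along the current lines, at the price of an exponentially small flux. Microscopic bumps then cancel this flux up to a doubly exponentially small error.

Passing a solution from one separated mode to a faster one is an idea of Pliś [P] and Meshkov [Me], who vary coefficients rather than boundaries. We describe the bumps by polarization tensors, as Friedman and Vogelius [FV] do for small inclusions. The duality between control and unique continuation is the one used in quantitative Runge approximation [RS]. The upper bounds follow the scheme of [ABRV].

The paper is organized as follows. Section 2 contains the notation and the assumptions. Section 3 studies how the potential can be steered by modifying the cavity. The main theorems are stated and proved in Section 4. Section 5 contains some final remarks, and one technical proof is postponed to the Appendix.

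## 2. Notation and main assumptions

We write $x=(x',x_3)$, $\nabla'=(\partial_1,\partial_2)$, $H=\{x_3>0\}$ and $B_r^+(y)=B_r(y)\cap H$. We identify $\mathbb R^2$ with $\partial H$.

**Assumption 1.** $\Omega\subset\mathbb R^3$ is a bounded connected Lipschitz domain containing $\overline B_3$. Measurements are taken on a nonempty relatively open set $\Sigma\subset\partial\Omega$.

**Assumption 2.** The cavity belongs to the class $\mathcal D_L$ of sets $D=\{t\mathbf e:\mathbf e\in\mathbb S^2,\ 0\le t\le\rho(\mathbf e)\}$ with

$$
1\le\rho\le2,\qquad \|\nabla\rho\|_{L^\infty(\mathbb S^2)}\le L,\qquad |\Delta_{\mathbb S^2}\rho|(\mathbb S^2)\le L .
$$

The last quantity is the total variation of a measure.

These cavities are Lipschitz with constants depending only on $L$. Edges and vertices are allowed. For a suitable $L$, the class contains all convex bodies between $\overline B_1$ and $\overline B_2$.

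**Assumption 3.** The current $g\in L^2(\partial\Omega)$ is nonzero and has zero mean. The source $f\in L^\infty(\Omega)$ is nonzero, nonnegative, and vanishes in $B_3$.

For either problem we set

$$
\omega(\varepsilon)=\sup\{d_H(D_1,D_2):\ D_1,D_2\in\mathcal D_L,\ \|u(D_1)-u(D_2)\|_{L^2(\Sigma)}\le\varepsilon\}.
$$

We call the solution $u$ of (1.1) the *potential* of $G=\Omega\setminus D$, and write $\langle u,\phi\rangle=\int_G\nabla u\cdot\nabla\phi$. When the cavity is modified, the current is kept fixed. A *rescaling of ratio $r$* replaces $(G,u)$ by $(G/r,\,c\,u(r\,\cdot))$ for some $c>0$. Rigid motions and additive constants are used freely. In Section 3 no constant depends on the part of $G$ outside the region under consideration.

We need two known forms of propagation of smallness.

**Proposition 2.1.** *Let $O$ be a bounded connected open set, $\Gamma$ a smooth open portion of its boundary, and $F\subset O\cup\Gamma$ a compact set. Let $w$ be harmonic in $O$, with $\partial_\nu w=0$ on $\Gamma$ and $\|\nabla w\|_{L^2(O)}\le1$. Then*

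$$
\sup_F|\nabla w|\le C\delta^\vartheta,
$$

*where $C,\vartheta>0$ depend only on the geometry, in each of the following cases:*

1. *$\delta=\|\nabla w\|_{L^2(B)}$ for a fixed ball $B\Subset O$;*
2. *$\delta=\sup_{S'}|\nabla w|$, where $S$ is a fixed closed coordinate disc in an analytic part of $\Gamma$, and $S'\subset S$ is any measurable set with $|S'|\ge|S|/3$.*

*Proof.* Even reflection across $\Gamma$ in normal coordinates gives an equation with Lipschitz coefficients. Case 1 then follows from the three-spheres inequality [ARRV]. In case 2, $w$ is analytic up to $S$ with uniform bounds [Mo, §6.6]. For such functions, smallness propagates with a Hölder rate from $S'$ to $S$ [V]. The interior Hölder estimate for the Cauchy problem [ARRV, Theorem 1.7] now reduces the claim to case 1. ∎

## 3. Analysis of the direct problem

### 3.1. Small bumps on the boundary

Let $\beta\in C_c^\infty(B_1)$ have small gradient. Pulling back the Dirichlet integral by $\Phi(x)=x+\beta(x)e_3$ changes the identity matrix into $I+E_\beta$, where

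$$
E_\beta=\det D\Phi\,D\Phi^{-1}D\Phi^{-T}-I .
$$

For $F\in L^2(B_1^+;\mathbb R^3)$, let $\Pi F$ be the restriction to $B_1^+$ of the orthogonal projection of $F$ onto the gradients in $L^2(H;\mathbb R^3)$. The operator $\Pi$ is symmetric and has norm at most one. If $\|E_\beta\|_\infty\le1/2$, the formula

$$
M_\beta\,\xi\cdot\xi'=\int_{B_1^+}E_\beta(I+\Pi E_\beta)^{-1}\xi\cdot\xi',\qquad \xi,\xi'\in\mathbb R^2,
$$

defines a symmetric $2\times2$ matrix.

**Lemma 3.1.** *For every $\sigma>0$ there are eight functions $\beta$, with $|\nabla\beta|\le\sigma$ and $\|E_\beta\|_\infty\le1/2$, such that every symmetric $2\times2$ matrix is a nonnegative combination of the $M_\beta$.*

*Proof.* For horizontal $\xi$ we have $E_\beta\xi=(\partial_3\beta)\xi-(\xi\cdot\nabla\beta)e_3$. This field is divergence free, and its outward flux density on $\partial H$ is $\xi\cdot\nabla'\beta^0$, where $\beta^0=\beta(\cdot,0)$. The Neumann series and Plancherel's theorem give

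$$
M_{t\beta}\,\xi\cdot\xi=-t|\xi|^2\int\beta^0-t^2\int_{\mathbb R^2}\frac{(\xi\cdot\zeta)^2}{|\zeta|}\,|\widehat{\beta^0}(\zeta)|^2\,d\zeta+O(|t|^3|\xi|^2).
$$

Take $\beta^0=\chi(x')(1+\cos\lambda x_1)$, with $\chi\ge0$ a cutoff and $\lambda$ large. Then $\int\beta^0>0$, and the second quadratic form is not isotropic.

For small $t$, the matrices $M_{t\beta}$ and $M_{-t\beta}$ therefore have traces of opposite signs and nonzero traceless parts. Rotate both functions about $e_3$ by $0,\pi/4,\pi/2,3\pi/4$. This rotates the traceless parts through four right angles. The convex cone generated by the eight matrices contains $\pm I$, hence also these traceless parts, and hence every symmetric matrix. ∎

We fix $\sigma$ and these eight shapes. Constants may depend on them.

Let $S\subset\partial H$ be a compact set of diameter at most $10$, and let $U$ be its $s_0$-neighbourhood in $\mathbb R^3$. Suppose that, after a rigid motion, the map

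$$
\Psi(x)=x+\psi(x')e_3,\qquad \|\psi\|_{C^2}\le M_0,
$$

takes $U\cap H$ onto $\Psi(U)\cap G$. Near $S$ we write all functions in this chart. The Dirichlet integral then has the coefficient $A=D\Psi^{-1}D\Psi^{-T}$, which depends only on $x'$.

To *add bumps* means to deform $G$ by the map which in the chart is

$$
\Phi(x)=x+\sum_i\delta_i\,\beta_i\Big(\frac{x-y_i}{\delta_i}\Big)e_3 .
$$

Here $y_i\in\partial H$, the balls $B_{\delta_i}(y_i)\subset U$ are disjoint, and each $\beta_i$ is one of the eight shapes. Let $u'$ be the new potential, pulled back to $G$. With $E=\det D\Phi\,D\Phi^{-1}A\,D\Phi^{-T}-A$, we have

$$
\langle u'-u,\phi\rangle=-\mathcal E(\phi),\qquad \mathcal E(\phi):=\int_{U\cap H}E\nabla u'\cdot\nabla\phi,\qquad \phi\in H^1(G). \tag{3.1}
$$

The next result says that the functional $\mathcal E$ can be prescribed.

**Proposition 3.2.** *There are $\eta,C>0$, depending only on $s_0$, $M_0$ and the shapes, with the following property. Let $0<\ell\le\eta$, and let $Y\subset S$ be a nonempty set whose points are at least $2\ell$ apart. For $y\in Y$ let $\xi_y\in\mathbb R^2$ and $0<q_y\le|\xi_y|$. Let $X\subset H^1(G)$ be a linear space of functions which are $C^1$ up to the boundary near $S$. Let $|\cdot|_X$ be a seminorm on $X$, and put*

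$$
[p]=\max_{y\in Y}q_y|\nabla'p(y)|+|p|_X .
$$

*Assume that in each $B_\ell^+(y)$*

$$
|\nabla\psi|\le\eta,\qquad |\nabla u-\xi_y|\le\eta|\xi_y|,\qquad q_y|\nabla p-\nabla'p(y)|\le\eta[p]\quad(p\in X), \tag{3.2}
$$

*and let $\tau>0$ satisfy*

$$
\tau\le\ell^4,\qquad \tau q_z\le\eta\,q_y|y-z|^3\quad(y\ne z\in Y). \tag{3.3}
$$

*Then, for every linear functional $\mathcal L$ on $X$ with $|\mathcal L(p)|\le\tau[p]$, one can add bumps inside the balls $B_\ell(y)$ so that*

$$
|\mathcal E(p)-\mathcal L(p)|\le2\tau|p|_X\qquad(p\in X).
$$

*Moreover $\sum\delta_i^3\le C\tau$, $\ \sum\delta_i\le C$ and $\|\nabla(u'-u)\|_{L^2(G)}\le C\tau^{1/2}\max|\xi_y|$.*

The proof is given in the Appendix.

### 3.2. Potentials in cones

By a *cone* we mean a set $K=\{x_3>\varphi(x')\}$, where $\varphi$ is positively homogeneous of degree one and analytic away from the origin. A *solution* is a harmonic function with locally finite energy and zero Neumann data.

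Let $Y_j$ be the Neumann eigenfunctions of $K\cap\mathbb S^2$. We write the eigenvalues as $\lambda_j(\lambda_j+1)$, with $0=\lambda_0<\lambda_1\le\dots$. A solution in $K\cap B_R$ is a series in the modes $|x|^{\lambda_j}Y_j$. These modes are orthogonal for each of the seminorms

$$
\|u\|_r^2=\frac1r\int_{K\cap B_r}|\nabla u|^2 .
$$

For real $N>0$, let $\mathcal P_N(K)$ be the span of the modes with $0<\lambda_j<N$, and let $T_Nu$ be the corresponding part of the series. For $r\le R$ and $P\in\mathcal P_N(K)$,

$$
\|u\|_r\le\|u\|_R,\qquad \|u-T_Nu\|_r\le(r/R)^N\|u\|_R,\qquad \|P\|_R\le(R/r)^N\|P\|_r . \tag{3.4}
$$

Weyl's law reads

$$
\dim\mathcal P_N(K)=\Big(\frac{|K\cap\mathbb S^2|}{4\pi}+o(1)\Big)N^2\qquad(N\to\infty). \tag{3.5}
$$

We first show that a potential which almost vanishes to order $N$ can be turned into any solution of lower degree.

**Lemma 3.3.** *For every cone $K$ and every $a\ge1$ there are $b,C>0$ with the following property. Let $N\ge1$, and suppose that*

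$$
G\cap B_1=K\cap B_1,\qquad \|u\|_1\le1,\qquad \|u\|_{1/2}\ge e^{-aN},\qquad \|T_Nu\|_1\le e^{-bN}. \tag{3.6}
$$

*Let $m<N$, let $P\in\mathcal P_m(K)$ with $\|P\|_1\le1$, and let $0<r\le1/20$. Then one can add bumps in $B_{3/4}\setminus\overline B_{1/2}$ so that a rescaling $\hat u$ of ratio $r$ of the new potential satisfies*

$$
\|\hat u-P\|_{10}\le C^Nr^{N-m}.
$$

A pair satisfying (3.6), with this $b=b(K,a)$, will be called *$(K,N,a)$-degenerate*.

*Proof.* Take a chart over the tangent plane at a point of $\partial K\cap\partial B_{5/8}$, with image in $B_{3/4}\setminus\overline B_{1/2}$. Let $\eta$ be given by Proposition 3.2. Let $S$ be a disc centred at the point of tangency, so small that $|\nabla\psi|\le\eta/2$ on the disc of twice the radius.

For $Q\in\mathcal P_N(K)$ define $p=p_Q$, with zero mean, by

$$
\langle p,\phi\rangle=\int_{K\cap B_{1/4}}\nabla Q\cdot\nabla\phi,\qquad\phi\in H^1(G).
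$$

Let $X$ be the space of these functions, with $|\cdot|_X=0$. In the following estimates we normalize $\|Q\|_{1/4}=1$. Then $u$ and $p$ are solutions in $K\cap(B_1\setminus\overline B_{1/4})$ with energy at most one. In particular, their first and second derivatives are bounded by $C$ near $S$.

Green's formula gives

$$
\int_{K\cap\partial B_{1/2}}(p\,\partial_rQ-Q\,\partial_rp)=\int_{K\cap B_{1/4}}|\nabla Q|^2=\tfrac14,\qquad \int_{K\cap\partial B_{1/2}}u\,\partial_ru=\tfrac12\|u\|_{1/2}^2 .
$$

Constants may be subtracted from $p$ and $u$ in these integrals, and $\|Q\|_1\le4^N$. Hence both $|\nabla p|$ and $|\nabla u|$ have supremum at least $e^{-CN}$ on $K\cap\partial B_{1/2}$.

By case 2 of Proposition 2.1 there is $\gamma=e^{-C_1N}$, independent of $Q$ and $b$, such that each of the sets $\{|\nabla'u|<\gamma\}$ and $\{|\nabla'p|<\gamma\}$ covers less than a third of $S$. Thus some point of $S$ lies in neither of them.

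Put $\ell=c\gamma$ and $\tau=\ell^4$, with $c$ small. Let $Y$ be a maximal $2\ell$-separated subset of $S\cap\{|\nabla'u|\ge\gamma\}$, and set $\xi_y=\nabla'u(y)$ and $q_y=\gamma$. The bound on second derivatives gives

$$
[p_Q]\ge\tfrac12\gamma^2\|Q\|_{1/4}.
$$

The Neumann condition gives $|\partial_3p|\le|\nabla\psi|\,|\nabla'p|$ on $S$, and likewise for $u$. Therefore (3.2) and (3.3) hold if $c$ is small enough.

Let $P_r=e^{-bN}r^mP(\cdot/r)$, so that $\|P_r\|_1\le e^{-bN}$. Define

$$
\mathcal L(p_Q)=-\int_{K\cap B_{1/4}}\nabla Q\cdot\nabla(P_r-T_Nu).
$$

Then $|\mathcal L(p_Q)|\le e^{-bN}\|Q\|_{1/4}\le\tau[p_Q]$, provided $b$ is large. Proposition 3.2 yields bumps with $\mathcal E=\mathcal L$ on $X$ and $\|u'\|_{1/2}\le C$. By (3.1) and orthogonality, $T_Nu'=P_r$. Now (3.4) gives $\|u'-P_r\|_{10r}\le C(20r)^N$, and we take $\hat u=e^{bN}r^{-m}u'(r\,\cdot)$. ∎

Next we pass from a cone $K=\{x_3>\varphi\}$ to a cone $K'=\{x_3>\varphi'\}$. Let $\chi$ be a cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The *connector* from $K$ to $K'$ is

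$$
Z=\{x_3>\varphi+\chi(|x'|/s)(\varphi'-\varphi)\}.
$$

We fix $s$ so small that $Z=K$ outside $B_{1/2}$. In $B_s$ we have $Z=K'$.

Let $\chi_1$ be a radial cutoff equal to $0$ in $B_{1/2}$ and to $1$ outside $B_{3/4}$. For $P\in\mathcal P_m(K)$, the Lax–Milgram theorem gives a unique solution in $Z$ of the form

$$
V=\chi_1P+v,\qquad v\in L^6(Z),\qquad \|\nabla v\|_{L^2(Z)}\le C\|P\|_1 .
$$

It depends linearly on $P$. Outside $B_1$ we have $v=\sum c_j|x|^{-\lambda_j-1}Y_j$. We say that $P$ has *decay order $l$* if $c_j=0$ whenever $\lambda_j<l$. Every $P$ has decay order $0$.

**Lemma 3.4.** *Let $m\ge1$, and let $P\in\mathcal P_m(K)$ have $\|P\|_1=1$ and decay order $l$. With seminorms taken in $K'$, and $C$ depending only on $Z$,*

$$
e^{-Cm}\le\|V\|_{s/2}\le\|V\|_s\le C. \tag{3.7}
$$

*Suppose that $G\cap B_R=K\cap B_R$ with $R\ge4$, and replace $G$ by $Z$ inside $B_1$. Then the new potential $u'$ satisfies*

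$$
\|u'-V\|_s\le C\big(\|u-P\|_1+(2/R)^{l+1/2}\big). \tag{3.8}
$$

*Proof.* The upper bound in (3.7) is clear. By (3.4), the energy of $P$ in $K\cap(B_{2R_0}\setminus B_{R_0})$ is at least $R_0$. For a fixed large $R_0$, the energy of $V$ in that shell is therefore at least $1$. Its energy in $Z\cap B_{3R_0}$ is at most $C^m$. Case 1 of Proposition 2.1, with a ball in $K'\cap B_{s/2}$, gives the lower bound.

For (3.8), normalize $u-P$ to have zero mean in $K\cap B_1$. Let $\chi_R$ be a radial cutoff equal to $1$ in $B_{R/2}$ and to $0$ outside $B_R$, and put $\tilde u=\chi_1u+\chi_Rv$. This function equals $V+\chi_1(u-P)$ in $B_{R/2}$ and $u+\chi_Rv$ outside $B_1$. Hence, in the new domain,

$$
\langle\tilde u-u',\phi\rangle=\mathcal R(\chi_1,u-P)+\mathcal R(\chi_R,v),\qquad \mathcal R(\chi,w)=\int\nabla\chi\cdot(w\nabla\phi-\phi\nabla w).
$$

The fluxes of $u$, $P$ and $V$ through spheres vanish. So each term is unchanged when a constant is subtracted from $\phi$. The expansion of $v$ gives

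$$
\int_{K\setminus B_{R/2}}\big(|\nabla v|^2+|x|^{-2}v^2\big)\le C(2/R)^{2l+1}.
$$

Apply the Poincaré inequality in the two shells and take $\phi=\tilde u-u'$. Since $\tilde u=V$ in $B_s$, we obtain (3.8). ∎

We use the two lemmas in succession. Start from a $(K,N,a)$-degenerate pair and a function $P$ as in Lemma 3.4, with $m<N$ and $l\le N$. Apply Lemma 3.3, and insert the connector with $R=1/(2r)$. The resulting potential satisfies

$$
\|u'-V\|_s\le C^N\big(r^{N-m}+r^{l+1/2}\big). \tag{3.9}
$$

### 3.3. Raising the order of vanishing

For $0<\kappa\le1$ let $K_\kappa=\{x_3>-\kappa|x'|\}$.

**Proposition 3.5.** *There are $\theta\in(0,1/10)$, $N_0$ and $a_0$, depending only on $\kappa$, with the following property. For each $a\ge a_0$ there is $r_*\in(0,1/20]$ such that every $(H,N,a)$-degenerate pair with $N\ge N_0$ can be made $(H,(1+\theta)N,a)$-degenerate by a modification in $B_{3/4}$ and a rescaling of ratio $r_*$. The modification consists of two families of bumps and the two connectors between $H$ and $K_\kappa$.*

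The essential point is that $r_*$ does not depend on $N$.

*Proof.* We have $|K_\kappa\cap\mathbb S^2|=2\pi\Lambda$ with $\Lambda>1$. Choose $\theta$ so small that

$$
\Lambda\big((1-4\theta)^2-\theta^2\big)>(1+\theta)^2 . \tag{3.10}
$$

*First step: from $H$ to $K_\kappa$.* Let $n=\lceil(1-2\theta)N\rceil$, and let $P$ be the normalized multiple of $\operatorname{Re}(x_1+ix_2)^n$. For large $N$ it belongs to $\mathcal P_m(H)$ with $m=(1-\theta)N$.

The connector is rotationally symmetric, so $V$ and $v$ have angular frequency $n$ about the $x_3$-axis. On any spherical cap centred on that axis, an eigenfunction with this frequency satisfies $\lambda(\lambda+1)\ge n^2$, and hence $\lambda\ge n-1$. Thus, with $N'=(1-3\theta)N$, we have $T_{N'}V=0$, and $P$ has decay order $N'$.

The error in (3.9) is at most $(Cr^\theta)^N$. Rescale with ratio $s$ and divide by a fixed constant. By (3.7), the lower bound in (3.6) holds at order $N'$ with a constant $a'$ depending only on $\kappa$, once $r$ is small. Decreasing $r$, still independently of $N$, gives the last condition in (3.6). The pair is now $(K_\kappa,N',a')$-degenerate.

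*Second step: from $K_\kappa$ to $H$.* Let $m=(1-4\theta)N$. We look for $P\in\mathcal P_m(K_\kappa)$ with decay order $\theta N$ and $T_{(1+\theta)N}V=0$. The number of linear conditions is at most

$$
1+\dim\mathcal P_{\theta N}(K_\kappa)+\dim\mathcal P_{(1+\theta)N}(H).
$$

By (3.5) and (3.10), this is less than $\dim\mathcal P_m(K_\kappa)$ for $N\ge N_0(\kappa)$. Hence there is such a $P$ with $\|P\|_1=1$.

Since $N'-m=\theta N$, the error in (3.9) is again at most $(Cr^\theta)^N$. Estimate (3.7) determines $a_0$, and we conclude as in the first step. ∎

The next lemma allows the iteration to start from an arbitrary current.

**Lemma 3.6.** *Given $N_0\ge1$, there are a cone $K^*$ and a number $a_1$ with the following property. Suppose that $G=H$ near $0$, that $\nabla u(0)\ne0$, and that $a\ge a_1$. Then the pair can be made $(H,N_0,a)$-degenerate by a modification in an arbitrarily small ball and a rescaling. The modification consists of one family of bumps and the two connectors between $H$ and $K^*$.*

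*Proof.* Take $K^*=\{x_3>(k^2x_1^2+x_2^2)^{1/2}\}$. Central projection identifies its cross-section with the ellipse $\{k^2x_1^2+x_2^2<1\}$, with a metric uniformly comparable to the Euclidean one. Functions odd in $x_1$ have Rayleigh quotient at least $ck^2$. Test functions of $x_2$ alone show that each $\lambda_j$ is bounded independently of $k$.

Let $N_1$ be the least degree of an odd mode. We may thus fix $k$ and $1\le m<N_1$ such that

$$
\dim\mathcal P_m(K^*)>\dim\mathcal P_{N_0}(H). \tag{3.11}
$$

After a rotation about $e_3$, suitable rescalings of $u$ converge to the normalized multiple of $x_1$ as the ratio tends to zero. Insert the connector from $H$ to $K^*$. The corresponding $V$ is odd in $x_1$, so $T_{N_1}V=0$. By Lemma 3.4, a small enough ratio gives a $(K^*,N_1,a')$-degenerate pair, with $a'$ depending only on $k$.

For the connector from $K^*$ to $H$, (3.11) provides $P\in\mathcal P_m(K^*)$ with $\|P\|_1=1$ and $T_{N_0}V=0$. The claim follows from (3.7) and (3.9), with $l=0$ and $r$ small. ∎

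## 4. Stability of the inverse problem

We can now state the main results.

**Theorem 4.1.** *Consider problem (1.1) under Assumptions 1–3. In each of the following cases there are $\mu,\varepsilon_0>0$ such that*

$$
\omega(\varepsilon)\ge(\log|\log\varepsilon|)^{-\mu}\qquad(0<\varepsilon<\varepsilon_0),
$$

*even when $\Sigma=\partial\Omega$.*

*(i) The current $g$ is arbitrary and $L\ge L_*$, where $L_*$ is an absolute constant.*

*(ii) The number $L>0$ is arbitrary, and $g$ is any nonzero element of a certain subspace of currents, of finite codimension bounded in terms of $L$.*

**Theorem 4.2.** *Under Assumptions 1–3, for every $L>0$ there are $C,\mu'>0$ such that, for small $\varepsilon$,*

$$
\omega(\varepsilon)\le C(\log|\log\varepsilon|)^{-\mu'}\ \text{ for (1.1)},\qquad \omega(\varepsilon)\le C|\log\varepsilon|^{-\mu'}\ \text{ for (1.2)}.
$$

### 4.1. Proof of Theorem 4.1

Let $m$ be a large even integer, and put

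$$
h=2^{-m},\qquad J=\lfloor2^{m/12}\rfloor .
$$

We shall construct $D_1,D_2\in\mathcal D_L$ such that

$$
d_H(D_1,D_2)\ge m^{-C},\qquad \|u(D_1)-u(D_2)\|_{L^2(\partial\Omega)}\le e^{-J}. \tag{4.1}
$$

This proves the theorem, because the least even $m$ with $e^{-J}\le\varepsilon$ is at most $C\log|\log\varepsilon|$. Constants below are independent of $m$.

*First step: the cavity $D_1$.* We start from $D_0=\overline B_{3/2}\cap\{x_3\le3/2-t\}$, with $t>0$ small. All modifications take place in a ball of small radius $r_0$, centred in the interior of the flat face. The parameters $\kappa,\sigma,t,r_0$ are fixed in the last step.

In case (i), unique continuation gives a point of the face where $\nabla u\ne0$, and we apply Lemma 3.6 there. In case (ii), we impose on $g$ the finitely many linear conditions $T_{N_0}u=0$ at the centre of the face. In both cases we obtain an $(H,N_0,a)$-degenerate pair for some $a\ge a_0$.

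Apply Proposition 3.5 until $2(m+2)\le N\le4(m+2)$. This takes at most $C\log m$ steps. Then apply Lemma 3.3 to

$$
P(x)=\operatorname{Re}F(x_1+ix_3),\qquad F(z)=hz+\frac{z^{m+1}}{m+1}.
$$

Here $P\in\mathcal P_{m+2}(H)$, and $\|P\|_1\le1$ for large $m$. The error is at most $(Cr^{1/2})^N$, which is less than $h^3$ for a fixed small $r$.

Call the resulting cavity $D_1$. The total ratio $\varrho$ of the rescalings satisfies $\varrho\ge m^{-C}$. In the rescaled variables, after even reflection of $u$,

$$
G\cap B_{10}=H\cap B_{10},\qquad \|u-P\|_{C^4(B_9)}\le h^2. \tag{4.2}
$$

Up to a rigid motion and an additive constant, the original potential is $\alpha\,u(\cdot/\varrho)$ for some $\alpha>0$. Its energy is bounded, by the trace and Poincaré inequalities in $\Omega\setminus\overline B_2$. Since $\|u\|_{10}\ge1$, we get

$$
\alpha\varrho^{1/2}\le C. \tag{4.3}
$$

*Second step: displacing the boundary.* The function $F'(z)=h+z^m$ is positive on the real axis. Treating $|x_1|\le1/2$ and $|x_1|\ge1/2$ separately, one finds

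$$
|F''(x_1+z)|\le Cm\,F'(x_1)\qquad(x_1\in\mathbb R,\ z\in\mathbb C,\ |z|\le1/m). \tag{4.4}
$$

Set $\Theta(x')=m^{-10}h\exp(-x_1^m-x_2^m)$, and define $\psi(x')$ by

$$
\int_0^{\psi(x')}\partial_1P(x',x_3)\,dx_3=\partial_2\Theta(x'). \tag{4.5}
$$

We solve this equation in the complex strip $|\operatorname{Im}x'|<c/m$, with $c$ small. The integrand is $\frac12\big(F'(x_1+ix_3)+F'(x_1-ix_3)\big)$. By (4.4), for complex $|x_3|\le c/m$ it differs from $F'(\operatorname{Re}x_1)\ge h$ by at most half of that number. Also, $\operatorname{Re}z^m\ge|z|^m/2$ when $|\operatorname{Re}z|\ge1/2$ and $|\operatorname{Im}z|<c/m$.

The contraction principle therefore gives a holomorphic solution, real at real points, with

$$
|\psi|\le\frac{2|\partial_2\Theta|}{h}\le Cm^{-9}\exp\Big(-\frac{|x_1|^m+|x_2|^m}{4}\Big),\qquad \psi(0,-1)\ge cm^{-9}. \tag{4.6}
$$

Let $S=[-2,2]^2$. By Cauchy's estimates, $|D^k\psi|\le C_km^{k-9}$ on $\mathbb R^2$. Outside $S$, the functions $\psi$ and $\Theta$ and their derivatives up to order three are at most $\exp(-c2^m)$.

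Multiply $\psi$ and $\Theta$ by a fixed cutoff, supported in $(-4,4)^2$ and equal to $1$ on $[-3,3]^2$, and keep the same names. Let $G_*$ be obtained from $G$ by replacing the flat boundary with the graph of $\psi$, and let $u_*$ be its potential. From now on $\langle\cdot,\cdot\rangle$ refers to $G_*$, and we use the chart $\Psi$ defined by $\psi$.

The reflected function $u$ is harmonic in $G_*$. Its outward flux through the graph, per unit $dx'$, is

$$
\nabla'u\cdot\nabla\psi-\partial_3u=\operatorname{div}\mathbf j,\qquad \mathbf j=\int_0^\psi\nabla'u\,dx_3-(\partial_2\Theta,-\partial_1\Theta).
$$

Here we used $\Delta u=0$, $\partial_3u(\cdot,0)=0$, and the fact that the subtracted field is divergence free. Consequently

$$
\langle u_*-u,p\rangle=-\int_{\mathbb R^2}p\operatorname{div}\mathbf j=\int_{\mathbb R^2}\mathbf j\cdot\nabla'p=:\mathcal L(p). \tag{4.7}
$$

On $[-3,3]^2$, equation (4.5) gives

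$$
\mathbf j=(0,\partial_1\Theta)+\int_0^\psi\nabla'(u-P)\,dx_3 .
$$

Put $q(x')=\min\{1,F'(x_1)\}$, so that $h\le q\le1$. Since $|x_1|^{m-1}e^{-x_1^m}\le Cq$, we obtain from (4.2) and (4.6)

$$
|\mathbf j|\le Cm^{-9}h\,q\ \text{ on }S,\qquad |\mathbf j|\le\exp(-c2^m)\ \text{ off }S,\qquad \|\mathbf j\|_{C^2}\le Cm^{-7}h. \tag{4.8}
$$

The energy estimate and the Schauder estimate for (4.7) give $|\nabla(u_*-u)|\le Cm^{-7}h$ in $G_*\cap B_7$.

Let $\ell=J^{-3}$. Together with (4.2), (4.4) and (4.6), the last bound shows that, in the chart,

$$
\nabla u_*=F'(y_1)\,(e_1+o(1))\quad\text{in }B_\ell^+(y), \tag{4.9}
$$

uniformly for $y\in S$ as $m\to\infty$.

*Third step: a Markov-type inequality.* Let $X$ be the space of the potentials in $G_*$ generated by all currents on the outer boundary. Put

$$
|p|_X=e^{-J}\|\nabla p\|_{L^2(G_*)},\qquad [p]_S=\sup_Sq|\nabla'p|+|p|_X .
$$

We claim that, for $y\in S$ and $p\in X$,

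$$
q(y)\,|D^2p|\le CmJ^2[p]_S\quad\text{in }B^+_{c/(mJ^2)}(y). \tag{4.10}
$$

In the chart, $p$ solves $\operatorname{div}(A\nabla p)=0$, with

$$
\partial_3p=\frac{\nabla\psi\cdot\nabla'p}{1+\nabla\psi\cdot\nabla\psi}\qquad\text{on }x_3=0. \tag{4.11}
$$

After a dilation by $m$, the coefficients are holomorphic in a fixed complex ball around $y$, and are close there to those of the flat Neumann problem. By analytic regularity up to the boundary [Mo, §6.6], $\nabla p$ extends holomorphically to the complex ball of radius $c/m$ around $y$. It is bounded there by $Cm^{3/2}\|\nabla p\|_{L^2}$.

Let $\mathbf Q$ be the Taylor polynomial of degree $J$ of $\nabla'p(\cdot,0)$ at $y$. In a complex ball of radius $c'/m$,

$$
|\nabla'p(\cdot,0)-\mathbf Q|\le Cm^{3/2}4^{-J}\|\nabla p\|_{L^2}\le|p|_X .
$$

Choose a square of side $c'/(2m)$ which contains $y$ and is contained in $S$. On this square $q$ is comparable to $q(y)$, by (4.4). Hence $|\mathbf Q|\le C[p]_S/q(y)$ there.

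By Bernstein's lemma, a polynomial of degree $J$ which is bounded by $1$ on $[-1,1]$ is bounded by an absolute constant within complex distance $J^{-2}$ of that interval. We apply this in each variable and use (4.11). It follows that the full gradient of $p$ on $\{x_3=0\}$ is bounded by $C[p]_S/q(y)$ in a complex ball of radius $c/(mJ^2)$ around $y$.

Rescale this ball to unit size. The coefficients remain uniformly holomorphic, so the Cauchy–Kovalevskaya theorem for linear equations applies with uniform constants. It gives the same bound for $\nabla p$ in a ball of $\mathbb C^3$ of comparable radius. Cauchy's estimate now yields (4.10).

*Fourth step: the cavity $D_2$.* We apply Proposition 3.2 to $(G_*,u_*)$, with $s_0=M_0=1$. Let $Y$ be a maximal $2\ell$-separated subset of $S$, and set $\xi_y=F'(y_1)e_1$ and $q_y=q(y)$.

Since $mJ^2\ell=m/J\to0$, estimate (4.10) gives $[p]_S\le C[p]$. Then (4.9)–(4.11) give (3.2) for large $m$.

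On the support of $\mathbf j$ we have $|\nabla p|\le C\|\nabla p\|_{L^2}=Ce^J|p|_X$. Hence, by (4.8),

$$
|\mathcal L(p)|\le\tau[p],\qquad \tau=Cm^{-9}h .
$$

We check (3.3). First, $\tau\le h\le\ell^4$. If $|y-z|\le1/m$, then $q_z\le Cq_y$ and $\tau|y-z|^{-3}\le\ell\to0$. If $|y-z|\ge1/m$, then

$$
\frac{\tau q_z}{q_y|y-z|^3}\le\frac{\tau m^3}{h}=Cm^{-6}\to0 .
$$

Let $D_2$ be the cavity with the bumps given by the proposition, and $u'$ its potential pulled back to $G_*$. By (3.1) and (4.7),

$$
|\langle u'-u,p\rangle|=|\mathcal L(p)-\mathcal E(p)|\le2\tau e^{-J}\|\nabla p\|_{L^2(G_*)}\qquad(p\in X).
$$

Let $p$ be generated by a current $\tilde g$, and return to the original variables. Using (4.3) we find

$$
\Big|\int_{\partial\Omega}\tilde g\,\big(u(D_2)-u(D_1)\big)\Big|\le C\alpha\varrho^{1/2}\tau e^{-J}\|\tilde g\|_{L^2}\le e^{-J}\|\tilde g\|_{L^2}.
$$

This is the second inequality in (4.1).

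The bumps have height at most $C\tau^{1/3}$, which is much smaller than $m^{-9}$. By (4.6), $D_2$ therefore contains a point at distance at least $c\varrho m^{-9}$ from $D_1$. This is the first inequality in (4.1).

*Fifth step: both cavities belong to $\mathcal D_L$.* Each modification is made on a part of the boundary which is still exactly conical. The only exception is the last family of bumps, which lies on the graph of $\psi$, whose slope is $o(1)$. Hence slopes do not accumulate. A family of bumps turns the normal by at most $C\sigma$.

In case (i) take $\kappa=1$. Then $N_0$ and $K^*$ are fixed, independently of $\sigma$ and $g$. On all the cones and connectors, the normal makes an angle at most $\pi/2-c_0$ with $e_3$, where $c_0>0$ is absolute. In case (ii) this angle is at most $C\kappa$.

On the flat face of $D_0$, the radial direction is within $C\sqrt t$ of $e_3$. So, for small $\sigma$, $t$ and $r_0$, the boundaries are uniformly transversal to the radial direction and are radial graphs. In case (i), $|\nabla\rho|$ is bounded by an absolute constant. In case (ii) it is at most $L$, if $\kappa,\sigma,t,r_0$ are small in terms of $L$.

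Finally, consider the integral of the norm of the second fundamental form. A modification at scale $r$, together with the conical piece around it, contributes at most $Cr$. For the bumps this is the bound $\sum\delta_i\le C$ of Proposition 3.2. The constant depends only on the cones and the shapes. The scales decrease geometrically, so the total is at most $Cr_0$.

The radial function of $D_0$ satisfies $|\Delta_{\mathbb S^2}\rho|(\mathbb S^2)\le Ct$. By transversality, those of $D_1$ and $D_2$ satisfy $|\Delta_{\mathbb S^2}\rho|(\mathbb S^2)\le C(t+r_0)$. This is at most $L$ when $t$ and $r_0$ are small. ∎

### 4.2. Proof of Theorem 4.2

Put $\iota=0$ for (1.1) and $\iota=1$ for (1.2). Let $u_i=u(D_i)$, with $\|u_1-u_2\|_{L^2(\Sigma)}\le\varepsilon$, and let $\rho_i$ be the radial functions. Constants depend only on $\Omega,\Sigma,L$ and on $g$ or $f$. The exponent $\vartheta>0$ may decrease from line to line.

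*First step: uniform bounds.* Problem (1.2) has a unique solution, by convex minimization. Truncation gives $0\le u_i\le\|f\|_\infty^{1/3}$, as in [BCP]. In both problems $u_i$ is bounded in $H^1$.

By bi-Lipschitz flattening and even reflection, Moser's estimates [GT, Chapter 8] and Meyers' estimate [Mey] hold uniformly up to a Lipschitz boundary carrying zero Neumann data. Thus, for some $s>2$, the functions $u_i$ are bounded in $L^\infty\cap W^{1,s}(B_3\setminus D_i)$.

For (1.2) we have $\int u_i^3=\int f>0$ and $-\Delta u_i+Cu_i\ge0$. The weak Harnack inequality, applied along chains of balls, gives

$$
u_i\ge c>0\quad\text{in }\Omega\setminus D_i\qquad(\iota=1). \tag{4.12}
$$

*Second step: the common exterior.* The domain $W=\Omega\setminus(D_1\cup D_2)$ is connected and uniformly Lipschitz, since $\max(\rho_1,\rho_2)$ is $L$-Lipschitz. In $W$, the difference $w=u_1-u_2$ solves

$$
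\Delta w=c_ww,\qquad c_w=\iota(u_1^2+u_1u_2+u_2^2),
$$

with zero Neumann data on $\partial\Omega$. Hence $w$ is bounded in $W^{1,s}(W)$, and interpolation of traces gives $\|w\|_{H^{1/2}(\Sigma')}\le C\varepsilon^\vartheta$ on a coordinate disc $\Sigma'\subset\Sigma$.

In a Lipschitz domain, a solution which is bounded in $H^1$ is controlled in $L^2$ by a negative power of the logarithm of its Cauchy data [ARRV, Theorem 1.9]. So $\|w\|_{L^2(W)}\le C|\log\varepsilon|^{-\vartheta}$. We use Caccioppoli's inequality away from $\partial W$ and the $W^{1,s}$ bound in a boundary layer. Optimizing the width of the layer gives

$$
\|w\|_{H^1(W)}\le\delta:=C|\log\varepsilon|^{-\vartheta}.
$$

*Third step: the energy between the cavities.* Let $T=\rho_2-\rho_1$ and $0<t<1$. Regard $\zeta=\min\{T_+/t,1\}$ as a function of $x/|x|$, and let $\chi\in C_c^\infty(B_3)$ equal $1$ on $B_2$.

Extend $u_1$ to a function in $H^1(\Omega)$. Then $\phi=u_1\zeta\chi$ is an admissible test function for both problems, and it vanishes in $D_1\setminus D_2$. Subtracting the two weak formulations gives

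$$
\int_{D_2\setminus D_1}\zeta\big(|\nabla u_1|^2+\iota u_1^4\big)=-\int_W(\nabla w\cdot\nabla\phi+c_ww\phi)-\int_{D_2\setminus D_1}u_1\nabla u_1\cdot\nabla\zeta .
$$

The first term on the right is at most $C\delta/t$.

The set $R_t=(D_2\setminus D_1)\cap\{T<t\}$ has volume at most $Ct$. Hence $\int_{R_t}(|\nabla u_1|^2+u_1^4)\le Ct^\vartheta$. By Assumption 2,

$$
\int_{\{0<T<t\}}|\nabla T|^2=-\int_{\mathbb S^2}\min\{T_+,t\}\,d(\Delta_{\mathbb S^2}T)\le2Lt .
$$

Since $R_t$ has radial thickness at most $t$, it follows that $\int_{R_t}|\nabla\zeta|^2\le C$. The second term on the right is therefore at most $Ct^\vartheta$. Taking $t=\delta^{1/2}$, we conclude that

$$
\int_{D_2\setminus D_1}\big(|\nabla u_1|^2+\iota u_1^4\big)\le C|\log\varepsilon|^{-\vartheta}. \tag{4.13}
$$

*Fourth step: conclusion.* Let $d=\max|T|$, so that $d_H(D_1,D_2)\le d$. Exchanging the indices if necessary, we may assume that $D_2\setminus D_1$ contains a ball $B$ of radius $cd$, at distance at least $cd$ from $D_1$.

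For (1.2), estimates (4.12) and (4.13) give $d^3\le C|\log\varepsilon|^{-\vartheta}$, as required.

For (1.1), fix a ball $B^*\Subset B_3\setminus\overline B_2$. We have $\|\nabla u_1\|_{L^2(B^*)}\ge c$, uniformly in $D_1$. Otherwise a weak limit of potentials in $H^1(\Omega\setminus\overline B_2)$ would be constant, by unique continuation, although its Neumann datum is $g\ne0$.

Along the outward ray through the centre of $B$, the distance from $D_1$ grows linearly. So $B$ can be joined to $B^*$ by a chain of at most $C\log(2/d)$ overlapping balls, with radii comparable to their distance from $D_1$. The three-spheres inequality for $\nabla u_1$ gives

$$
\int_B|\nabla u_1|^2\ge\exp(-Cd^{-C}).
$$

Together with (4.13), this yields $d\le C(\log|\log\varepsilon|)^{-\mu'}$. ∎

As a consequence we obtain a rate for the perimeter regularization used in [BCPR].

**Corollary 4.3.** *Let $D^\dagger\in\mathcal D_L$ and $\|u_{meas}-u(D^\dagger)\|_{L^2(\Sigma)}\le\varepsilon$, with $\varepsilon$ small. For problem (1.2), every minimizer $D_\varepsilon$ over $\mathcal D_L$ of*

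$$
\frac12\int_\Sigma(u(D)-u_{meas})^2+\varepsilon^2\operatorname{Per}(D)
$$

*satisfies $d_H(D_\varepsilon,D^\dagger)\le C|\log\varepsilon|^{-\mu'}$. For problem (1.1) with $L\ge L_*$, every reconstruction method has worst-case error at least $\frac12(\log|\log\varepsilon|)^{-\mu}$.*

*Proof.* Comparison with $D^\dagger$ gives $\|u(D_\varepsilon)-u(D^\dagger)\|_{L^2(\Sigma)}\le C\varepsilon$, and Theorem 4.2 applies. For the second statement, the two cavities in (4.1) are compatible with the same noisy datum. ∎

## 5. Final remarks

The lower bound of Theorem 4.1 holds in every class containing $\mathcal D_L$, in particular in the usual Lipschitz classes with suitable constants. The upper bounds use two further properties. Star-shapedness makes the common exterior of two cavities Lipschitz, and the curvature bound enters in the third step of Section 4.2. We do not know whether the same estimates hold without them. We have also not determined the best exponent in (1.3).

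The dimension matters in the first step of Proposition 3.5. Rotational symmetry allows us to enlarge the solid angle while almost keeping the order of vanishing, and this has no planar analogue.

The difference between the two models comes from (4.12). With $f\ge0$, every part of the tissue absorbs current at a definite rate, so the potential cannot be as flat as in (4.2). Whether finitely many currents can restore logarithmic stability for (1.1) is not settled here.

## 6. Appendix

**Proof of Proposition 3.2.** We divide the proof into three steps. Constants do not depend on $\eta$, which is chosen small at the end.

*First step: the parameters.* Around each $y\in Y$ fix eight points $y_i\in\partial H\cap B_{\ell/2}(y)$, one for each shape, at mutual distance at least $\ell/10$. We write $i\sim y$ for the corresponding indices.

Let $d=(d_y)_{y\in Y}$, with $d_y\in\mathbb R^2$ and $|d|_1=\sum|d_y|\le2\tau$. For a unit vector $\mathbf e$, the symmetric matrix

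$$
d_y\otimes\mathbf e+\mathbf e\otimes d_y-(d_y\cdot\mathbf e)\,\mathbf e\otimes\mathbf e
$$

maps $\mathbf e$ to $d_y$. By Lemma 3.1, a basis of symmetric matrices and its negatives are nonnegative combinations of the $M_\beta$. We can therefore choose $\delta_i\ge0$, continuous in $d$, such that

$$
\sum_{i\sim y}\delta_i^3M_{\beta_i}\xi_y=q_yd_y,\qquad \sum_{i\sim y}\delta_i^3|\xi_y|\le Cq_y|d_y| . \tag{6.1}
$$

In particular $\sum\delta_i^3\le C\tau$ and $(\delta_i/\ell)^3\le C\eta$. So the bumps are disjoint, and are small compared with their mutual distances. Since $\#Y\le C\ell^{-2}$, Hölder's inequality gives $\sum\delta_i\le C\ell^{-4/3}\tau^{1/3}\le C$. The energy estimate gives

$$
\|\nabla(u'-u)\|_{L^2}\le C\|E\nabla u\|_{L^2}\le C\tau^{1/2}\max|\xi_y|.
$$

Denote the functional in (3.1) by $\mathcal E_d$. The matrix $E$ is uniformly bounded and depends continuously on $d$ almost everywhere. Hence $\nabla u'$ is continuous in $d$ with values in $L^2$, and $\mathcal E_d(p)$ is continuous in $d$ for each $p$.

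*Second step: the expansion.* Put $\Lambda_d(p)=\sum_yq_y\,d_y\cdot\nabla'p(y)$. We show that

$$
|\mathcal E_d(p)-\Lambda_d(p)|\le C\eta^{1/2}|d|_1[p]. \tag{6.2}
$$

Discard the indices with $\delta_i=0$. Let $\mathcal B_i=B^+_{\delta_i}(y_i)$, and set

$$
|F|_i^2=\delta_i^{-3}\int_{\mathcal B_i}|F|^2,\qquad \mathfrak m=\max_y\max_{i\sim y}\frac{|\nabla u'|_i}{|\xi_y|}.
$$

Let $F_i=\mathbf 1_{\mathcal B_i}E\nabla u'$, and define $z_i$ by $\langle z_i,\phi\rangle=-\int F_i\cdot\nabla\phi$. Then $\nabla u'=\nabla u+\sum\nabla z_i$.

Consider first $j\ne i$, and let $R=\frac14\min\{s_0,|y_i-y_j|\}$. For $F$ supported in $B_R^+(y_i)$, let $z_F$ solve $\langle z_F,\phi\rangle=\int F\cdot\nabla\phi$. This function solves the homogeneous conormal problem in $B_R^+(y_j)$, where $A$ is Lipschitz. Hence $|\nabla z_F|\le CR^{-3/2}\|F\|_{L^2}$ in $\mathcal B_j$.

By duality, $\|\nabla z_j\|_{L^2(B_R^+(y_i))}\le CR^{-3/2}\|F_j\|_{L^1}$. The same gradient estimate, applied to $z_j$, gives

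$$
\sup_{\mathcal B_i}|\nabla z_j|\le C|y_i-y_j|^{-3}\,\delta_j^3\,|\nabla u'|_j .
$$

Summing, and using (6.1) and (3.3), we obtain for $i\sim y$

$$
\sum_{j\ne i}\sup_{\mathcal B_i}|\nabla z_j|\le C\mathfrak m\Big(\frac{q_y|d_y|}{\ell^3}+\sum_{z\ne y}\frac{q_z|d_z|}{|y-z|^3}\Big)\le C\eta\,\mathfrak m\,|\xi_y| .
$$

Next consider $z_i$ itself. Let $z_i^0$ be the decaying solution of the same problem for the Laplacian in $H$. Thus $\nabla z_i^0=-\Pi F_i$ in $\mathcal B_i$, after identifying $\mathcal B_i$ with $B_1^+$ by a dilation. At distance comparable to $\ell$ from $y_i$, the Neumann function of $H$ gives

$$
\ell^{-1}|z_i^0|+|\nabla z_i^0|\le C\ell^{-3}\|F_i\|_{L^1}.
$$

Cut off $z_i^0$ between the radii $\ell/4$ and $\ell/2$, and compare it with $z_i$ by the energy estimate. Since $|A-I|\le C\eta$ in this region,

$$
|\nabla z_i+\Pi F_i|_i\le C\big(\eta+(\delta_i/\ell)^{3/2}\big)|F_i|_i\le C\eta^{1/2}|\nabla u'|_i .
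$$

Finally, $E=E_{\beta_i}+O(\eta)$ in $\mathcal B_i$. Combining these estimates with (3.2), we find

$$
\big|(I+\Pi E_{\beta_i})\nabla u'-\xi_y\big|_i\le C\eta^{1/2}(1+\mathfrak m)|\xi_y| .
$$

The inverse of $I+\Pi E_{\beta_i}$ has norm at most $2$. For small $\eta$ it follows that $\mathfrak m\le C$. Using (3.2) once more, we get

$$
\Big|\int_{\mathcal B_i}E\nabla u'\cdot\nabla p-\delta_i^3M_{\beta_i}\xi_y\cdot\nabla'p(y)\Big|\le C\eta^{1/2}\delta_i^3\frac{|\xi_y|}{q_y}[p].
$$

Summation and (6.1) give (6.2). We fix $\eta$ so that $C\eta^{1/2}\le1/2$ in (6.2).

*Third step: a fixed point.* For $|d|_1\le2\tau$, the functional $\mathcal F_d=\mathcal L-\mathcal E_d+\Lambda_d$ satisfies $|\mathcal F_d(p)|\le2\tau[p]$.

Embed $X$ into $(\mathbb R^2)^Y\times X$ by $p\mapsto\big((q_y\nabla'p(y))_y,\,p\big)$. By the Hahn–Banach theorem there is $d'$ such that

$$
|d'|_1\le2\tau,\qquad |\mathcal F_d(p)-\Lambda_{d'}(p)|\le2\tau|p|_X\quad(p\in X).
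$$

The set of such $d'$ is nonempty and convex. By the first step, this set-valued map has closed graph on the finite-dimensional ball $\{|d|_1\le2\tau\}$. Kakutani's theorem gives a fixed point $d'=d$. For this $d$ we have $|\mathcal L(p)-\mathcal E_d(p)|\le2\tau|p|_X$ for all $p\in X$. ∎
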